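\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf Shock solutions to balance laws with singular nonlocal sources:
a proof without correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bociu, Ftaka, Nguyen and Schino proved the local existence and uniqueness of a
piecewise regular solution with one shock, for a scalar balance law with a
singular integral source. Their data may have a cusp $|x|^\alpha$ at the jump,
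with $3/4<\alpha<1$. We give a short proof of this theorem which uses no
corrector term. It applies for $1/2<\alpha<1$, and the threshold $1/2$ is
optimal for this class of solutions.

\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 35L65, 35L67, 35B65.
\end{abstract}

\section{Introduction}

This note concerns the balance law
\begin{equation}\label{BL}
u_t+f(u)_x=\G[u],\qquad
\G[g](x)\doteq\lim_{\ve\to0+}\int_{|y|>\ve}K(y)\,g(x-y)\,dy ,
\end{equation}
on the real line. The flux $f\in C^3(\R)$ is strictly convex, and the kernel
$K\in C^2(\R\setminus\{0\})$ is subject to two hypotheses:
\begin{itemize}
\item[\bf(H1)] $K=K_1+K_2$, where $K_1$ is odd and $K_2\in L^1(\R)$;
\item[\bf(H2)] $|K^{(i)}(x)|\le C|x|^{-1-i}$ for $x\ne0$ and $i=0,1,2$.
\end{itemize}
By {\bf(H1)}, the integrals of $K$ over $\{\ve<|y|<R\}$ are uniformly bounded
and converge as $\ve\to0$. For a kernel with this property and with
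{\bf(H2)}, it is classical that the limit in (\ref{BL}) exists in $L^2$ and
defines a bounded operator on $L^2(\R)$, see \cite[Section 5.4]{Gr}. This is
the only result on singular integrals that we use. Since $\G$ commutes with
translations, it is also bounded on $H^1(\R)$ and $H^2(\R)$.

The model case $f(u)=u^2/2$, $K(x)=1/(\pi x)$ is the Burgers--Hilbert equation
of Biello and Hunter \cite{BiH}. For this equation, global entropy solutions
were obtained by Bressan and Nguyen \cite{BN}, and their uniqueness is the
subject of a recent preprint by De Nitti \cite{DN}. Entropy solutions for
other fluxes and kernels are studied in \cite{FN}. Piecewise regular solutions
of the Burgers--Hilbert equation with one shock were constructed by Bressan
and Zhang \cite{BZ}, as the sum of a piecewise $H^2$ function and an explicit
corrector of size $|x|\ln|x|$. Their stability was proved in \cite{KV}, and a
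larger class of data was treated in \cite{BGGN}.

The work closest to ours is that of Bociu, Ftaka, Nguyen and Schino
\cite{BFNS}. Using a corrector which depends on time and on the unknown, they
solved (\ref{BL}) for $f\in C^4$ and for initial data
\begin{equation}\label{IC}
u(0,x)=\bar u(x-y_0)
\end{equation}
whose profile has the form
\begin{equation}\label{data}
\bar u=\bar w+\bar v,\qquad \bar w\in H^2(\R\setminus\{0\}),\quad
\bar w(0-)>\bar w(0+),\qquad \bar v\in\mathcal X_\alpha ,
\end{equation}
with $3/4<\alpha<1$. Here $\mathcal X_\alpha$ consists of the functions
$v\in C^0_c(\R)\cap C^4(\R\setminus\{0\})$ for which
$|v^{(i)}(x)|\le C(1+|x|^{\alpha-i})$, $1\le i\le4$, with some constant $C$.
Our purpose is to give a simpler proof of their theorem.

Throughout, we write
\[
\Om_\delta\doteq\{x\in\R:\ |x|>\delta\},\qquad\delta\ge0 .
\]
Derivatives of a function on $\Om_0=\R\setminus\{0\}$ are taken separately on
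each half line. The notion of solution is that of
\cite[Definition 1.1]{BFNS}, in the case of one shock.

\begin{definition}\label{def}
A measurable function $u:[0,T]\times\R\to\R$ is a {\bf piecewise regular
solution} of (\ref{BL}) with a single shock $y(\cdot)$ when it has the
following properties.
\begin{itemize}
\item[(i)] The functions $u(t,y(t)+\cdot)$, $t\in[0,T]$, form a bounded set in
$H^1(\Om_0)$, and also in $H^2(\Om_\delta)$ for each $\delta>0$.
\item[(ii)] The traces $u^\pm(t)\doteq u(t,y(t)\pm)$ satisfy
\[
u^-(t)>u^+(t),\qquad \dot y(t)=\frac{f(u^-(t))-f(u^+(t))}{u^-(t)-u^+(t)} .
\]
\item[(iii)] Away from the shock, $\frac{d}{dt}u(t,x(t))=\G[u(t)](x(t))$ for
every solution of $\dot x=f'(u(t,x))$.
\end{itemize}
\end{definition}

The differential equations in (ii) and (iii) are meant in integrated form. The
solution that we construct satisfies them in the classical sense.

In Section~\ref{s2} we state the theorem and introduce the spaces in which it
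is proved. Section~\ref{s3} contains one lemma on the characteristic speed and
one on the source. The proof is completed in Section~\ref{s4}. A pointwise
bound on $\G$, needed only for uniqueness, is proved in the Appendix.

\section{Main result}\label{s2}

\begin{theorem}\label{main}
Let $1/2<\alpha<1$ and $y_0\in\R$, and assume that
\begin{equation}\label{hyp}
\sup_{0<\delta\le1}\delta^{3/2-\alpha}\|\bar u\|_{H^2(\Om_\delta)}<\infty,
\qquad \bar u(0-)>\bar u(0+).
\end{equation}
Then, for some $T>0$, the problem (\ref{BL})--(\ref{IC}) has exactly one
piecewise regular solution with a single shock on $[0,T]$. Its traces are
locally Lipschitz on $]0,T]$, and there is a constant $\Gamma$ such that
\begin{equation}\label{trace}
|\dot u^\pm(t)|\le\Gamma\,t^{\alpha-1}\qquad\mbox{for a.e. }t\in[0,T].
\end{equation}
\end{theorem}

The one-sided limits in (\ref{hyp}) exist by Lemma~\ref{emb} below.

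\begin{remark}\rm
A function $\bar v\in\mathcal X_\alpha$ is bounded and compactly supported,
and its derivative bounds give
$\|\bar v\|_{H^2(\Om_\delta)}\le C\delta^{\alpha-3/2}$. It is also continuous
at $0$. Hence (\ref{data}) implies (\ref{hyp}), and Theorem~\ref{main}
contains \cite[Theorem 2.1]{BFNS}. The construction in \cite{BFNS} also splits
$u$ into a corrector and a piecewise $H^2$ remainder. That splitting is not
part of the statement of their theorem, and we do not derive it.
\end{remark}

\begin{remark}\rm
The best lower bound on $\alpha$ is left open in \cite[Remark 2.2]{BFNS}. For
solutions in the sense of Definition~\ref{def}, it is $1/2$. Indeed, if
$0<\alpha\le1/2$, a smooth truncation of $|x|^\alpha$ belongs to
$\mathcal X_\alpha$ but not to $H^1(\Om_0)$, so that (i) fails at $t=0$.
\end{remark}

\subsection{Coordinates attached to the shock}

Following \cite{BZ}, we work with $u(t,y(t)+x)$, which we again call $u(t,x)$.
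For $g\in H^1(\Om_0)$, set
\[
\sigma[g]\doteq\int_0^1f'\bigl(\lambda g(0-)+(1-\lambda)g(0+)\bigr)\,d\lambda,
\qquad a[g](x)\doteq f'(g(x))-\sigma[g].
\]
Then $\sigma[g]$ is the Rankine--Hugoniot speed of the jump of $g$, and the
Cauchy problem reads
\begin{equation}\label{eq}
u_t+a[u]\,u_x=\G[u]\quad\mbox{on }D\doteq[0,T]\times\Om_0,\qquad u(0)=\bar u .
\end{equation}
The shock is recovered from
\begin{equation}\label{y}
y(t)=y_0+\int_0^t\sigma[u(s)]\,ds .
\end{equation}

\subsection{Weighted spaces}

Let $\beta\doteq3/2-\alpha$, so that $1/2<\beta<1$. For $k=1,2$, let $Y_k$ be
the space of functions on $\Om_0$ with finite norm
\[
\|g\|_{Y_k}\doteq\sup_{0<\delta\le1}\delta^\beta\,\|g\|_{H^k(\Om_\delta)} .
\]
Thus $\bar u\in Y_2$, and $\|g'\|_{Y_1}\le\|g\|_{Y_2}$. We shall often use the
Sobolev inequality
\begin{equation}\label{sob}
\|g\|^2_{L^\infty(\Om_\delta)}\le2\|g\|_{L^2(\Om_\delta)}\|g'\|_{L^2(\Om_\delta)}
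\le\|g\|_{H^1(\Om_\delta)}^2,\qquad\delta\ge0 .
\end{equation}

\begin{lemma}\label{emb}
For $g\in Y_1$ and $0<\delta\le1$ one has
\begin{equation}\label{pt}
\|g\|_{L^\infty(\Om_\delta)}\le C\delta^{\alpha-1}\|g\|_{Y_1}.
\end{equation}
Moreover, there are continuous embeddings
$Y_2\subset H^1(\Om_0)\subset Y_1\subset L^2(\R)$.
\end{lemma}
{\bf Proof.} Let $\|g\|_{Y_1}=1$. By (\ref{sob}), $|g|\le1$ on $\Om_1$. For
$0<|x|\le1$ we have
\[
|g(x)-g(2x)|\le|x|^{1/2}\|g'\|_{L^2(\Om_{|x|})}\le|x|^{\alpha-1}.
\]
Summing over the points $x,2x,4x,\dots$ which lie in $[-1,1]$, we get
$|g(x)|\le1+|x|^{\alpha-1}\sum_{j\ge0}2^{j(\alpha-1)}$. This proves
(\ref{pt}). Since $\alpha>1/2$, it follows that $Y_1\subset L^2(\R)$. Applying
this to a function and its derivative gives $Y_2\subset H^1(\Om_0)$. The
remaining embedding is obvious.\eop

\subsection{Outline of the construction}

We solve (\ref{eq}) by the ordinary iteration $v\mapsto u$, where
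\begin{equation}\label{lin}
u_t+a[v]\,u_x=\G[v],\qquad u(0)=\bar u .
\end{equation}
Because $v$ jumps, $\G[v]$ need not belong to $Y_2$: its norm in
$H^2(\Om_\delta)$ can be of order $\delta^{-3/2}$. However, characteristics
run into the shock transversally. One which is now at distance $\delta$ from
the shock was, a time $\tau$ earlier, at distance of order $\delta+\tau$.
Since $\alpha+\beta=3/2$, the contribution of the source to $\|u(t)\|_{Y_2}$
is therefore controlled by
\begin{equation}\label{key}
\delta^\beta\int_0^t(\delta+\tau)^{-3/2}\,d\tau\le\int_0^t\tau^{-\alpha}\,d\tau
=\frac{t^{1-\alpha}}{1-\alpha}.
\end{equation}
So the iteration preserves a ball of $Y_2$. It will turn out to be a
contraction in $H^1(\Om_0)$.

Boundedness in a strong norm together with contraction in a weak norm is the
standard scheme for quasilinear equations \cite{Ka}. The use of
transversality to propagate $H^2$ bounds outside a shrinking interval is due
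to \cite{BZ}, and our Lemma~\ref{transport} is a variant of
\cite[Lemma 4.1]{BZ} and \cite[Lemma 4.2]{BFNS}. The new point is to measure
the solution itself in $Y_2$, a space large enough to contain the singularity
created by the source. Nothing has to be subtracted, so the time derivatives
of the traces never enter the iteration, and one contraction replaces the two
nested iterations of \cite{BFNS}. The bound (\ref{trace}) and uniqueness are
obtained afterwards, both from the same pointwise inequality.

\section{Key estimates on the speed and on the source}\label{s3}

\subsection{Estimating the characteristic speed}

\begin{lemma}\label{speed}
For every $R>0$ there is a constant $C_R$ with the following properties. If
$g_1,g_2$ have norm at most $R$ in $H^1(\Om_0)$, and $q\in Y_1$, then
\begin{align}
\|a[g_1]-a[g_2]\|_{L^\infty}&\le C_R\|g_1-g_2\|_{L^\infty},\label{a1}\\
\|(a[g_1]-a[g_2])\,q\|_{Y_1}&\le C_R\|g_1-g_2\|_{H^1(\Om_0)}\|q\|_{Y_1}.\label{a2}
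\end{align}
If $\|g\|_{Y_2}\le R$, then
\begin{equation}\label{a3}
\|a[g]\,g'\|_{Y_1}+\|(a[g])'\|_{Y_1}\le C_R .
\end{equation}
\end{lemma}
{\bf Proof.} The bound (\ref{a1}) holds because $f'$ is locally Lipschitz. By
the product rule and (\ref{sob}),
\[
\|hq\|_{Y_1}\le\bigl(\|h\|_{L^\infty}+\|h'\|_{L^2(\Om_0)}\bigr)\|q\|_{Y_1}.
\]
To get (\ref{a2}), take $h=a[g_1]-a[g_2]$, for which
$h'=f''(g_1)(g_1'-g_2')+(f''(g_1)-f''(g_2))g_2'$. To get (\ref{a3}), take
$q=g'$ and $h=a[g]$ or $h=f''(g)$, and recall that
$Y_2\subset H^1(\Om_0)$.\eop

\subsection{Estimating the nonlocal source}

\begin{lemma}\label{source}
There is a constant $C$, depending only on $K$ and $\alpha$, such that
\begin{align}
\|\G[g]\|_{Y_1}&\le C\|g\|_{Y_1},\label{G1}\\
\|\G[g]\|_{H^2(\Om_\delta)}&\le C\delta^{-3/2}\|g\|_{Y_2},
\qquad0<\delta\le1.\label{G2}
\end{align}
\end{lemma}
{\bf Proof.} Fix a smooth $\chi:\R\to[0,1]$ which equals $0$ for $|x|\le1/3$
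and $1$ for $|x|\ge1/2$, and set $\chi_\delta(x)=\chi(x/\delta)$. The function
$g_0=(1-\chi_\delta)g$ is supported in $[-\delta/2,\delta/2]$. For
$x\in\Om_\delta$ we can thus differentiate
$\G[g_0](x)=\int K(x-y)g_0(y)\,dy$ under the integral sign, and {\bf(H2)} gives
\[
|(\G[g_0])^{(i)}(x)|\le C|x|^{-1-i}\|g\|_{L^1(-\delta,\delta)},\qquad i=0,1,2.
\]
Since $\G$ is bounded on $H^k(\R)$, it follows that
\begin{equation}\label{split}
\|\G[g]\|_{H^k(\Om_\delta)}\le C\|\chi_\delta g\|_{H^k(\R)}
+C\delta^{-k-1/2}\|g\|_{L^1(-\delta,\delta)},\qquad k=1,2 .
\end{equation}
If $\|g\|_{Y_1}=1$, then (\ref{pt}) yields
$\|g\|_{L^1(-\delta,\delta)}\le C\delta^\alpha$ and
\[
\|\chi_\delta g\|_{H^1(\R)}\le\|g\|_{H^1(\Om_{\delta/4})}
+C\delta^{-1/2}\|g\|_{L^\infty(\Om_{\delta/4})}\le C\delta^{-\beta}.
\]
Hence (\ref{split}) with $k=1$ proves (\ref{G1}). If $\|g\|_{Y_2}=1$, then
$\|g\|_{L^\infty}\le\|g\|_{H^1(\Om_0)}\le C$, so that
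$\|g\|_{L^1(-\delta,\delta)}\le C\delta$ and
\[
\|\chi_\delta g\|_{H^2(\R)}\le\|g\|_{H^2(\Om_{\delta/4})}
+C\delta^{-1}\|g'\|_{L^2(\Om_0)}+C\delta^{-3/2}\|g\|_{L^\infty}
\le C\delta^{-3/2}.
\]
Hence (\ref{split}) with $k=2$ proves (\ref{G2}).\eop

\section{Local existence and uniqueness}\label{s4}

Since $f'$ is strictly increasing, we have
$f'(\bar u(0+))<\sigma[\bar u]<f'(\bar u(0-))$. We can therefore fix
$0<\kappa<1/2$ such that
\[
a[\bar u](x)\,\sign x\le-3\kappa\qquad\mbox{for }0<|x|\le2\kappa .
\]
Set $M\doteq2\kappa^{-\beta}\|\bar u\|_{Y_2}+1$. For $0<T<1$, let $\mathcal S$
be the set of maps $v:[0,T]\to Y_2$ satisfying
\[
v(0)=\bar u,\qquad\|v(t)\|_{Y_2}\le M,\qquad
\|v(t)-v(s)\|_{L^2}\le|t-s|^{1/2}\qquad\mbox{for all }s,t\in[0,T],
\]
with the distance
\[
d(v_1,v_2)\doteq\sup_{t\in[0,T]}\|v_1(t)-v_2(t)\|_{H^1(\Om_0)} .
\]
This metric space contains the constant map $\bar u$. It is complete, because
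bounds in $H^2(\Om_\delta)$ pass to the limit by weak compactness.

Unless otherwise stated, $C$ now denotes constants depending only on
$f,K,\alpha,\bar u$. In particular they do not depend on $T$, which will be
decreased finitely many times.

\subsection{The linear problem}

Let $v\in\mathcal S$ and $a(t,x)\doteq a[v(t)](x)$. By (\ref{sob}),
$\|v(t)-v(s)\|_{L^\infty}\le C|t-s|^{1/4}$. In view of (\ref{a1}), the speed
$a$ is bounded and continuous on $D$, and for $T$ small
\begin{equation}\label{in}
a(t,x)\,\sign x\le-2\kappa\qquad\mbox{for }0<|x|\le2\kappa .
\end{equation}
For each $\delta>0$, the maps $t\mapsto v(t)$ and $t\mapsto\G[v(t)]$ are
continuous in $L^2$ and bounded in $H^2(\Om_\delta)$. By interpolation they
are continuous in $H^1(\Om_\delta)$, and then, by (\ref{sob}), in
$W^{1,\infty}(\Om_\delta)$. Thus $a_x$, $\G[v]$ and $\G[v]_x$ are continuous
on $D$ as well.

For $(t,x)\in D$, let $s\mapsto X(s;t,x)$ be the solution of $\dot X=a(s,X)$
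with $X(t)=x$. As $s$ decreases, $|X|$ grows at a rate at least $\kappa$
whenever $|X|\le2\kappa$. Hence $X$ exists on $[0,t]$, keeps its sign, and
satisfies $|X(s;t,x)|\ge\min\{|x|+\kappa(t-s),\,2\kappa\}$. In particular,
\begin{equation}\label{esc}
X(s;t,\Om_\delta)\subseteq\Om_{\kappa(\delta+t-s)}\qquad
\mbox{for }0\le\delta\le1,\quad0\le s\le t\le T .
\end{equation}
Note that this argument needs (\ref{in}) only with $-\kappa$ on the right
hand side.

\begin{lemma}\label{transport}
If $T$ is small enough, the following holds for every $v\in\mathcal S$. Let
$z\in C^1(D)$ and $F\doteq z_t+a[v]z_x$. Then, for $k=1,2$, $0\le\delta\le1$
and $t\in[0,T]$,
\begin{equation}\label{duh}
\|z(t)\|_{H^k(\Om_\delta)}\le2\|z(0)\|_{H^k(\Om_{\kappa\delta})}
+2\int_0^t\|F(s)\|_{H^k(\Om_{\kappa(\delta+t-s)})}\,ds .
\end{equation}
\end{lemma}
{\bf Proof.} {\bf 1.} Integration along characteristics gives
\begin{equation}\label{rep}
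z(t,x)=z(0,X(0;t,x))+\int_0^tF(s,X(s;t,x))\,ds .
\end{equation}
Fix $s\le t$, and write $X=X(s;t,\cdot)$ and $r=\kappa(\delta+t-s)$. By
Minkowski's inequality, it suffices to prove that
$\|g\circ X\|_{H^k(\Om_\delta)}\le2\|g\|_{H^k(\Om_r)}$ for all
$g\in H^k(\Om_r)$.
\medskip

{\bf 2.} The map $X$ is increasing, with derivative $X'=e^\ell$, where
\[
\ell(x)=-\int_s^ta_x(\tau,X(\tau;t,x))\,d\tau .
\]
By (\ref{a3}), and because $\beta<1$,
\begin{equation}\label{theta}
\int_0^t\|a_x(\tau)\|_{H^1(\Om_{\kappa(t-\tau)})}\,d\tau
\le C\int_0^t(t-\tau)^{-\beta}\,d\tau\le\theta\doteq\frac14
\end{equation}
for $T$ small. From (\ref{sob}) and (\ref{esc}) we deduce $|\ell|\le\theta$.
A change of variables now gives
\begin{equation}\label{comp}
\|g\circ X\|_{H^1(\Om_\delta)}\le e^{\theta/2}\|g\|_{H^1(\Om_r)},
\end{equation}
which settles the case $k=1$.
\medskip

{\bf 3.} Apply (\ref{comp}), with $\delta=0$ and $\tau$ in place of $s$, to
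$g=a_x(\tau)$. Together with (\ref{theta}), this yields
$\|\ell\|_{H^1(\Om_0)}\le\theta e^{\theta/2}$. For $g\in H^2(\Om_r)$ we have
$(g\circ X)''=g''(X)e^{2\ell}+g'(X)e^\ell\ell'$, and therefore
\[
\|(g\circ X)''\|_{L^2(\Om_\delta)}\le
e^{3\theta/2}\bigl(\|g''\|_{L^2(\Om_r)}+\theta\|g'\|_{L^\infty(\Om_r)}\bigr).
\]
By (\ref{sob}) and (\ref{comp}), the case $k=2$ follows, with the constant
$(1+\theta)e^{3\theta/2}<2$.\eop

\subsection{Proof of Theorem \ref{main}}

{\bf 1. The iteration maps $\mathcal S$ into itself.} Let $v\in\mathcal S$.
Since $\bar u\in C^1(\Om_0)$ and $a,a_x,\G[v],\G[v]_x$ are continuous, the
problem (\ref{lin}) has a unique solution $u\doteq\mathcal Tv\in C^1(D)$,
given by the formula (\ref{rep}). For $0<\delta\le1$, the estimates
(\ref{duh}), (\ref{G2}) and (\ref{key}) give
\[
\delta^\beta\|u(t)\|_{H^2(\Om_\delta)}\le2\kappa^{-\beta}\|\bar u\|_{Y_2}
+C\delta^\beta\int_0^t(\delta+t-s)^{-3/2}\,ds\le M-1+CT^{1-\alpha}.
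\]
Hence $\|u(t)\|_{Y_2}\le M$ for $T$ small. Next, $u_t=\G[v]-a[v]u_x$ is
bounded in $Y_1$, by (\ref{G1}) and by (\ref{a2}) with $g_2=0$, since
$a[0]=0$. Therefore
\begin{equation}\label{lip}
\|u(t)-u(s)\|_{Y_1}\le C|t-s| .
\end{equation}
By Lemma~\ref{emb}, this implies
$\|u(t)-u(s)\|_{L^2}\le C|t-s|\le|t-s|^{1/2}$ for $T$ small. Thus
$u\in\mathcal S$.
\medskip

{\bf 2. Contraction and existence.} Let $v_1,v_2\in\mathcal S$ and
$u_i=\mathcal Tv_i$. The difference $z=u_1-u_2$ vanishes at $t=0$ and solves
\[
z_t+a[v_1]z_x=F\doteq\G[v_1-v_2]-(a[v_1]-a[v_2])\,u_{2,x}.
\]
By (\ref{G1}) and (\ref{a2}), $\|F(s)\|_{Y_1}\le C\,d(v_1,v_2)$. Using
(\ref{duh}) with $k=1$ and $\delta=0$, we find
\[
\|z(t)\|_{H^1(\Om_0)}\le C\,d(v_1,v_2)\int_0^t(t-s)^{-\beta}\,ds
\le CT^{1-\beta}\,d(v_1,v_2).
\]
So, for $T$ small, $\mathcal T$ is a strict contraction. From now on $u$
denotes its fixed point. It is a $C^1$ solution of (\ref{eq}) on $D$ which
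satisfies (\ref{lip}), and its speed $a=a[u]$ satisfies (\ref{in}).

Define $y$ by (\ref{y}) and return to the original coordinates. Property (i)
of Definition~\ref{def} follows from $\|u(t)\|_{Y_2}\le M$ and
Lemma~\ref{emb}. Letting $x\to0\pm$ in (\ref{in}) gives $f'(u^+)<f'(u^-)$,
hence $u^+<u^-$, and (ii) holds. Property (iii) is the chain rule. This proves
existence.
\medskip

{\bf 3. A comparison inequality.} Let $\tilde u$ be a piecewise regular
solution with a single shock on an interval $[t_0,t_1]\subseteq[0,T]$, written
in the coordinates attached to its own shock. Assume that
$\tilde a\doteq a[\tilde u]$ is continuous on $[t_0,t_1]\times\Om_0$ and that
\begin{equation}\label{in2}
\tilde a(t,x)\,\sign x\le-\kappa\qquad\mbox{for }0<|x|\le2\kappa .
\end{equation}
Let $\xi(\cdot)$ solve $\dot\xi=\tilde a(s,\xi)$ with $\xi(t)=x\ne0$. As in
(\ref{esc}), it is defined on $[t_0,t]$ and
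\begin{equation}\label{esc2}
\xi(s)\in\Om_{\kappa(t-s)} .
\end{equation}
Set $z=\tilde u-u$. Property (iii) for $\tilde u$ and the equation (\ref{eq})
for $u$ give
\[
\frac{d}{ds}z(s,\xi(s))=\bigl(\G[z]-(\tilde a-a)\,u_x\bigr)(s,\xi(s)).
\]
By (\ref{pt}) and (\ref{esc2}), $|u_x(s,\xi(s))|\le C(t-s)^{\alpha-1}$.
Recalling (\ref{a1}), we obtain
\begin{equation}\label{cmp}
|z(t,x)|\le|z(t_0,\xi(t_0))|+\int_{t_0}^t\Bigl(\bigl|\G[z(s)](\xi(s))\bigr|
+C(t-s)^{\alpha-1}\|z(s)\|_{L^\infty}\Bigr)\,ds .
\end{equation}
Here $C$ also depends on an upper bound for $\|\tilde u(s)\|_{H^1(\Om_0)}$.
\medskip

{\bf 4. The bound on the traces.} For $0<h<T$, apply Step 3 to
$\tilde u(t)=u(t+h)$ on $[0,T-h]$. By (\ref{lip}) and (\ref{G1}), both $z(s)$
and $\G[z(s)]$ have norm at most $Ch$ in $Y_1$. Hence (\ref{cmp}), (\ref{pt})
and (\ref{esc2}) imply
\[
\|z(t)\|_{L^\infty}\le Ch\,t^{\alpha-1}
+C\int_0^t(t-s)^{\alpha-1}\bigl(h+\|z(s)\|_{L^\infty}\bigr)\,ds .
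\]
The number $N\doteq\sup_t t^{1-\alpha}\|z(t)\|_{L^\infty}$ is finite, because
$z$ is bounded. Since
$\int_0^t(t-s)^{\alpha-1}s^{\alpha-1}ds=Ct^{2\alpha-1}$, it satisfies
$N\le Ch+CT^\alpha N$. For $T$ small, independently of $h$, we conclude that
\[
\|u(t+h)-u(t)\|_{L^\infty}\le Ch\,t^{\alpha-1},\qquad0<t\le T-h .
\]
The same bound then holds for $|u^\pm(t+h)-u^\pm(t)|$. Thus the traces are
locally Lipschitz on $]0,T]$ and satisfy (\ref{trace}). The time $T$ is now
fixed.
\medskip

{\bf 5. Uniqueness.} Let $\tilde u$ be any piecewise regular solution of
(\ref{BL})--(\ref{IC}) with a single shock. This shock starts at $y_0$, where
the initial datum jumps, and we write $\tilde u$ in the coordinates attached
to it. In this step, constants may also depend on
$\sup_t\|\tilde u(t)\|_{H^1(\Om_0)}$.

We first check that $\tilde u$ is continuous in time. By (i), the functions
$\tilde u(t)$ are uniformly $\frac12$-H\"older on each half line. The speed
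$\tilde a$ is bounded by some constant $A$, is measurable in $t$, and is
locally Lipschitz in $x\ne0$, uniformly in $t$. Let $0\le s<t\le T$, $h=t-s$
and $|x|>(A+1)h$. The characteristic through $(t,x)$ exists on $[s,t]$, moves
by at most $Ah$, and stays in $\Om_h$. On this set,
$|\G[\tilde u]|\le Ch^{\alpha-1}$ by (\ref{G1}) and (\ref{pt}). So (iii) gives
\[
|\tilde u(t,x)-\tilde u(s,x)|\le Ch^\alpha+Ch^{1/2}\le Ch^{1/2}.
\]
By H\"older continuity in $x$, this bound extends to all $x\ne0$. Hence
$\tilde a$ is continuous on $D$, and $z=\tilde u-u$ is continuous from $[0,T]$
to $L^\infty$.

Let $t_0$ be the largest time such that $z=0$ on $[0,t_0]$, and suppose that
$t_0<T$. By (\ref{in}) and (\ref{a1}), the condition (\ref{in2}) holds on
$[t_0,t_1]$ whenever $t_1>t_0$ is close enough to $t_0$. We use
Lemma~\ref{log} with $\delta=\kappa(t-s)$, noting that
$|\ln\delta|\le C\delta^{\alpha-1}$ and that $z(s)$ is bounded in
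$H^1(\Om_0)$. For $0<\ve\le1/2$ it gives
\[
\bigl|\G[z(s)](\xi(s))\bigr|\le
C\ve+C\bigl(|\ln\ve|+(t-s)^{\alpha-1}\bigr)\|z(s)\|_{L^\infty}.
\]
Insert this in (\ref{cmp}). The nondecreasing function
$m(t)\doteq\max_{s\in[t_0,t]}\|z(s)\|_{L^\infty}$ then satisfies
\[
m(t)\le C\ve+C|\ln\ve|\int_{t_0}^tm(s)\,ds+C(t_1-t_0)^\alpha\,m(t),
\qquad t\in[t_0,t_1],
\]
with $C$ independent of $\ve$ and $t_1$. If $t_1-t_0$ is small, the last term
can be absorbed, and Gronwall's lemma yields
\[
m(t_1)\le C\ve^{\,1-C(t_1-t_0)}\le C\ve^{1/2}.
\]
Letting $\ve\to0$, we get $m(t_1)=0$, which contradicts the choice of $t_0$.
Therefore $\tilde u=u$ on $D$. By (\ref{y}) the two shock curves coincide, so
the solutions also agree in the original coordinates.\eop

\appendix
\section{A logarithmic estimate on the nonlocal source}

The following inequality is of the type used by Beale, Kato and Majda
\cite{BKM}. The way its logarithmic loss is handled in Step 5 goes back to
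Yudovich \cite{Yu}. Logarithmic bounds on the Hilbert transform also underlie
the uniqueness results for entropy solutions in \cite{BN,DN}.

\begin{lemma}\label{log}
For $g\in H^1(\Om_0)$, $0<\delta\le1$, $0<\ve\le1/2$ and $x\in\Om_\delta$,
one has
\[
|\G[g](x)|\le C\ve\,\|g\|_{H^1(\Om_0)}
+C\bigl(|\ln\ve|+|\ln\delta|\bigr)\|g\|_{L^\infty},
\]
where $C$ depends only on $K$.
\end{lemma}
{\bf Proof.} Split the integral in (\ref{BL}) at $|y|=\ve^2\delta$ and
$|y|=\ve^{-2}$. In the inner region, $x$ and $x-y$ lie on the same half line,
so $|g(x-y)-g(x)|\le|y|^{1/2}\|g'\|_{L^2(\Om_0)}$. Together with
{\bf(H1)}--{\bf(H2)}, this shows that the principal value converges uniformly
on $\Om_\delta$, hence to the continuous representative of $\G[g]$. It also
shows that the inner region contributes at most
\[
C\ve\|g'\|_{L^2(\Om_0)}+\|K_2\|_{L^1}\|g\|_{L^\infty}.
\]
The middle region contributes at most
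$C\ln(\ve^{-4}\delta^{-1})\|g\|_{L^\infty}$. By the Cauchy--Schwarz
inequality, the outer region contributes at most $C\ve\|g\|_{L^2}$. Since
$|\ln\ve|\ge\ln2$, the sum of these bounds has the required form.\eop

\end{document}
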